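# Non-geometric scaling of self-stimulated spin echoes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trains of self-stimulated echoes from spins in a resonator are usually described as geometric, with each echo stimulated by the two control pulses and the previous echo. We analyse the whole train for well-separated echoes and an arbitrary distribution of couplings. At any cooperativity $C$, the generating function of an exponentially decaying train obeys a quadratic equation, which allows geometric decay only under an exceptional condition. For small $C$ or a weak first pulse we obtain every echo area in closed form. For flip angles up to those of a Hahn sequence, the error is bounded uniformly in the echo number $n$. The areas then fall as $n^{-3/2}\lambda^n$, where to leading order $\lambda$ is at least twice the stimulated-echo ratio. The geometric law is recovered as a limit, with ratio $C/(2+C)$ for strong, equal, inhomogeneous pulses.

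---

An echo emitted into a resonator is itself a microwave pulse, and it can refocus the spins that produced it. Two control pulses then give a train of self-stimulated echoes (SSEs). Such trains appeared in the first microwave echo experiment [1] and in numerical studies of radiation damping [2,3]. They are prominent when spins couple strongly to a superconducting resonator [4,5]. Debnath *et al.* [5] left the law of their decay as an open problem. De Graaf *et al.* [6] measured this decay and proposed for the amplitudes

$$
\mathcal A_{n+1}=\eta\,\sin\beta_1\sin\beta_2\,\mathcal A_n ,\tag{1}
$$

where $\beta_{1,2}$ are the flip angles and $\eta$ is fitted. In this picture each SSE is a stimulated echo (STE) of the two pulses and the preceding echo.

The feedback is governed by the cooperativity $C=4g_{\rm ens}^2/\Gamma\kappa$, with $g_{\rm ens}$ the ensemble coupling, $\Gamma$ the spin linewidth and $\kappa$ the loss rate of the bare resonator. Reference [6] gives no expression for $\eta(C)$. The closest analytical work uses the pulse-area theorem [7], which has been extended to individual echoes [8], resonators [9,10] and inhomogeneous coupling [11]. It gives one transcendental equation per echo, with a growing number of terms. Moiseev and Urmancheev [10] solved these equations numerically for the first three echoes in a resonator. Our purpose is to solve them for all $n$. The main results are the exact relation (16), the closed form (9) with its error bounds (21) and (22), and the limit (25) in which Eq. (1) holds.

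We start from the mean-field equations. A spin has detuning $\Delta$, relative coupling $x=g/g_{\max}\in(0,1]$, coherence $m$ and polarization $p$, with $p=1$ in the ground state. If $\Omega$ is the Rabi frequency at $x=1$, then

$$
\dot m=-i\Delta m+x\Omega p,\qquad \dot p=-x\,{\rm Re}(\bar\Omega m),\qquad
\frac2\kappa\dot\Omega+\Omega=\Omega_{\rm in}-\frac C\pi\int d\Delta\,G(\Delta)\Big\langle\frac mx\Big\rangle .\tag{2}
$$

The line shape $G$ is even with $G(0)=1$, and $\langle\cdot\rangle$ averages over couplings with weight proportional to $g^2$. We neglect relaxation and take resonant pulses of equal phase, so that $\Omega$ is real. As in Refs. [8–10], all pulses and echoes are assumed much shorter than the delay $\tau$. These assumptions lead to the map (3)–(5) below, and all our results are statements about that map.

Let the pulses act at $t=-\tau$ and $t=0$. Echo $n$ appears at $n\tau$, and its area $\theta_n=\int\Omega\,dt$ is proportional to the integrated echo signal. Between these events we write $m=e^{-i\Delta t}\mu$ and expand $\mu$ and $p$ in powers of $z=e^{i\Delta\tau}$, as in an extended phase graph [12]. A subscript $k$ denotes the coefficient of $z^k$, so that $\mu_k$ rephases at $k\tau$. Only the real values of these coefficients at $\Delta=0$ enter the areas. Put $f^*(z)=f(1/z)$, $s_i=\sin\beta_i$ and $c_i=\cos\beta_i$, where the intracavity angles $\beta_i$ are proportional to $x$. The pulses leave the state

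$$
\mu=\frac{s_1(1+c_2)}{2z}+c_1s_2-\frac{s_1(1-c_2)}2z,\qquad p=c_1c_2-\frac{s_1s_2}2\Big(z+\frac1z\Big).\tag{3}
$$

Starting from $\mu^{(0)}=\mu$ and $p^{(0)}=p$, echo $n$ rotates each spin by $y_n=x\theta_n$:

$$
\begin{aligned}
\mu^{(n)}&=\mu^{(n-1)}+\sin y_n\,z^np^{(n-1)}-\sin^2\tfrac{y_n}2\,\big[\mu^{(n-1)}+z^{2n}\mu^{(n-1)*}\big],\\
p^{(n)}&=\cos y_n\,p^{(n-1)}-\tfrac12\sin y_n\,\big[z^{-n}\mu^{(n-1)}+z^n\mu^{(n-1)*}\big].
\end{aligned}\tag{4}
$$

Near $t=n\tau$ only the coefficients $\mu_n$ and $p_0$ survive the integral over $\Delta$. Solve the first of Eqs. (2) for $m$ and integrate over $t$ and $\Delta$. The freely precessing part gives $2\pi\mu_n^{(n-1)}$. The driven part gives $\pi\int x\Omega p_0\,dt=\pi[\mu_n^{(n)}-\mu_n^{(n-1)}]$, since its principal-value term is odd in $\Delta$. Therefore

$$
\theta_n=-C\Big\langle\frac{\mu_n^{(n-1)}+\mu_n^{(n)}}x\Big\rangle .\tag{5}
$$

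For $x=1$ this is the area theorem of Ref. [10].

A count of pathways shows what Eq. (1) misses. Two echoes $l$ and $m$ turn the coherence $\mu_k$ into one that rephases at $(l+m-k)\tau$. In a geometric train $\theta_l\theta_m$ depends only on $l+m$, so about $n$ such terms add up in echo $n$. Keeping those with $k=0$ and $k=-1$ gives approximate areas with $\theta_1^0=a$ and

$$
\theta_n^0=r\,\theta_{n-1}^0+q\sum_{l+m=n}\theta_l^0\theta_m^0+h\sum_{l+m=n-1}\theta_l^0\theta_m^0\qquad(n\ge2).\tag{6}
$$

Here $l,m\ge1$ and, with $D=1+C\langle c_1c_2\rangle$,

$$
a=\frac CD\Big\langle\frac{s_1(1-c_2)}x\Big\rangle,\quad r=\frac CD\langle s_1s_2\rangle,\quad q=\frac C{2D}\langle xc_1s_2\rangle,\quad h=\frac C{4D}\langle xs_1(1+c_2)\rangle .\tag{7}
$$

The term in $r$ is the STE of Eq. (1). The truncation is justified below, and the proof does not rely on this count. The series $\Theta_0=\sum\theta_n^0z^n$ obeys $\Theta_0=az+rz\Theta_0+(q+hz)\Theta_0^2$, so

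$$
\Theta_0=\frac{2az}{1-rz+\sqrt{(1-\lambda_+z)(1-\lambda_-z)}},\qquad \lambda_\pm=r+2aq\pm2\sqrt{a(h+qr+aq^2)} .\tag{8}
$$

Equivalently, $\Theta_0=\sum_k{\rm Cat}_k\,(az)^{k+1}(q+hz)^k(1-rz)^{-2k-1}$, where ${\rm Cat}_k=\binom{2k}k/(k+1)$ are the Catalan numbers. This yields

$$
\theta_n^0=\sum_{\substack{0\le j\le k\\ j+k<n}}{\rm Cat}_k\binom kj\binom{n-1+k-j}{2k}\,a^{k+1}q^{k-j}h^j\,r^{\,n-1-k-j}.\tag{9}
$$

We now show that the exact series $\Theta=\sum_{n\ge1}\theta_nz^n$ also obeys a quadratic equation. For a Laurent series define the submultiplicative norm $\|f\|_R=\sup_x\sum_k|f_k|R^k$. Suppose that for some $\rho>1$ the numbers $u_n=|\theta_n|\rho^n$ have a finite sum $S$, and put

$$
W=\|\mu\|_\rho+\|\mu^*\|_\rho+\|p\|_\rho\le3\big(1+\rho\sup|s_1|\big).
$$

By Eq. (4), the increments of $\mu$, $\mu^*$ and $p$ in echo $n$ have total norm at most $2u_n+u_n^2$ times the current value of this sum of norms. The sum therefore stays below $e^{2S}W$. The state stays within $(e^{2S}-1)W$ of Eq. (3) and converges to a limit $\mu^\infty,p^\infty$. In what follows $\rho\le R\le\rho^3$, and $\lesssim$ hides constants that depend only on an upper bound for $S$.

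The rotations (4) compose through Cayley–Klein polynomials, as in Shinnar–Le Roux pulse design [13]. With $A_0=1$ and $B_0=0$,

$$
\begin{gathered}
\mu^{(n)}=A_n^2\,\mu-B_n^2\,\mu^*+2A_nB_n\,p,\\
A_n=\cos\tfrac{y_n}2A_{n-1}-\sin\tfrac{y_n}2\,z^nB_{n-1}^*,\qquad B_n=\cos\tfrac{y_n}2B_{n-1}+\sin\tfrac{y_n}2\,z^nA_{n-1}^*.
\end{gathered}\tag{10}
$$

Both are polynomials in $z$ of degree at most $n$. The recursion gives $\|A_n\|_1+\|B_n\|_1\le e^{S/2}$, so $\|A_n^*\|_R,\|B_n^*\|_R\lesssim1$. Used again, it gives $\|A_n\|_\rho,\|B_n\|_\rho\lesssim1$, and hence $\|A_n\|_R,\|B_n\|_R\lesssim(R/\rho)^n$. The starred recursion then shows that step $m$ changes $A^*$ and $B^*$ by $\lesssim|\theta_m|\rho^{-m}=u_m\rho^{-2m}$. Thus

$$
\|A_\infty^*-A_{n-1}^*\|_R+\|B_\infty^*-B_{n-1}^*\|_R\lesssim\rho^{-2n}.\tag{11}
$$

Sum the increments in Eq. (10), replacing $\cos(y_m/2)$ by 1, $\sin(y_m/2)$ by $y_m/2$, and the starred factors by their limits. The three errors in step $m$, divided by $x$, are bounded by a constant times

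$$
|\theta_m|^2(R/\rho)^m+|\theta_m|^3R^m+|\theta_m|R^m\rho^{-2m}\lesssim u_m(R/\rho^3)^m .\tag{12}
$$

It follows that

$$
A_\infty=1+xU-\tfrac x2\Theta B_\infty^*,\qquad B_\infty=xV+\tfrac x2\Theta A_\infty^*,\qquad \|U\|_R,\|V\|_R\lesssim R/\rho^3 .\tag{13}
$$

Every factor on the right except $\Theta$ converges out to $|z|=\rho^3$.

Equation (5) involves intermediate states, which we next express through the final one. Let $d_m=\mu^{(m)}-\mu^{(m-1)}$ and $\Pi_mf=f_mz^m+2\sum_{k<m}f_kz^k$. Comparing coefficients gives

$$
T\equiv\sum_{n\ge1}\big[\mu_n^{(n-1)}+\mu_n^{(n)}\big]z^n=2\mu_1z+2(\mu^\infty-\mu)-\sum_{m\ge1}\Pi_md_m .\tag{14}
$$

Directly from the definitions,

$$
\Pi_m(z^mf)=z^m\Pi_0f,\qquad\|\Pi_mf\|_R\le2(R/\rho)^m\|f\|_\rho,\qquad\|\Pi_0(z^mf^*)\|_R\le2\rho^{-m}\|f\|_\rho .
$$

Applied to the second line of Eq. (4), these show that step $m$ changes $\Pi_0p$ by $\lesssim Wu_m\rho^{-2m}$. Hence $\|\Pi_0(p^\infty-p^{(m-1)})\|_R\lesssim W\rho^{-2m}$. Applied to the first line, they show that $\Pi_md_m$ differs from $y_mz^m\Pi_0p^\infty$ by the three terms in Eq. (12), multiplied by $xW$. Therefore

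$$
\sum_m\Pi_md_m=x\Theta\,\Pi_0p^\infty+xY,\qquad\|Y\|_R\lesssim WR/\rho^3 .\tag{15}
$$

Equation (5) reads $\Theta=-C\langle T/x\rangle$. Inserting Eqs. (10) and (13)–(15) gives the exact relation

$$
\boxed{\,Q\,\Theta^2-L\,\Theta+F=0,\qquad Q(z)=\tfrac C2\big\langle x\,\mu^\infty(1/z)\big\rangle\,}\tag{16}
$$

where $Q$, $L$ and $F$ are analytic in $\rho<|z|<\rho^3$ and continuous up to its boundary. The form of $Q$ follows because the $\Theta^2$ term of $\mu^\infty$ has coefficient

$$
-\tfrac{x^2}4\big(A_\infty^{*2}\mu^*-B_\infty^{*2}\mu+2A_\infty^*B_\infty^*p\big)=-\tfrac{x^2}4\mu^{\infty*}.
$$

For fixed $M\le\rho^2$ and $\rho\le|z|\le M\rho$, the quantities $U$, $V$, $B_\infty^*$ and $A_\infty^*-1$ are $O(\rho^{-2})$. The quantities $Y$, $\Pi_0(p^\infty-p)$ and $\mu_1/z$ are $O(W\rho^{-2})$. Dropping them leaves $T/x=2\mu_1z/x+\Theta(p_0+2p_1z)-\frac x2\Theta^2(\mu_0+\mu_{-1}z)$, so in this annulus

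$$
(Q,L,F)=D\,(q+hz,\;1-rz,\;az)+O(CW/\rho^2).\tag{17}
$$

Equation (16) constrains the train at any cooperativity and for any pulses. Suppose only that $\lambda=\limsup|\theta_n|^{1/n}$ lies strictly between 0 and 1, and choose $\rho<1/\lambda<\rho^3$. The coefficients are then analytic across the circle of convergence of $\Theta$. If $\theta_n\sim K\lambda^n$ with $K\neq0$, then $\Theta$ diverges as $z\to1/\lambda$, and dividing Eq. (16) by $\Theta^2$ gives $Q(1/\lambda)=0$. Geometric decay thus requires the final coherence to satisfy $\langle x\mu^\infty(\lambda)\rangle=0$.

If instead $Q$ has no zero on that circle, then $\Theta=(L\pm\sqrt{L^2-4QF})/2Q$, and its singularities there are finitely many zeros of $L^2-4QF$ of odd order. We use Darboux's theorem [14]: if near each singularity $z_j$ on the circle a function equals $f+\varphi\sqrt{1-z/z_j}$, with $f$ and $\varphi$ analytic, its $n$th coefficient is $-\sum_j\varphi(z_j)z_j^{-n}/(2\sqrt\pi n^{3/2})+O(n^{-5/2}\lambda^n)$. Hence

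$$
\theta_n=O(n^{-3/2}\lambda^n).\tag{18}
$$

A single simple zero at $1/\lambda$ gives $\theta_n\sim Kn^{-3/2}\lambda^n$, and a complex-conjugate pair multiplies this by a cosine in $n$.

We next establish the exponential decay assumed so far. Equation (5) is $\Phi_n(\theta_n)=0$, with

$$
\Phi_n(\theta)=\theta+C\big\langle\big[(1+\cos x\theta)\,\mu_n^{(n-1)}+p_0^{(n-1)}\sin x\theta\big]/x\big\rangle .
$$

For $C<1$ the root is unique, since $\Phi_n'\ge1-C$. For larger $C$ we follow the small root, which vanishes with the incoming coherence. Let $D>0$ and $\gamma=C/D$, and suppose $|r|\rho\le\xi<1$ and $\gamma W\le w$. We claim that for every $\epsilon$ below a threshold depending only on $\xi$ and $w$,

$$
|a|\rho\le\tfrac12(1-\xi)\epsilon\quad\Longrightarrow\quad S\le\epsilon .\tag{19}
$$

To prove this by induction, assume $u_1+\dots+u_{n-1}\le\epsilon$. All states so far are within $O(\epsilon W)$ of Eq. (3), so $\Phi_j'(\theta)=D[1+O(\epsilon)]$ for $|\theta|\le\epsilon$ and $j\le n$. By Eq. (4), the part of $d_m$ of degree above $m$ is $y_mp_1z^{m+1}$, up to $O(xu_m\epsilon W)$ in the norm at $\rho$. With $\theta_0=0$ this gives

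$$
-\Phi_j(0)/D=a\,\delta_{j1}+r\theta_{j-1}+e_j,\qquad\sum_{j\le n}|e_j|\rho^j=O(\epsilon^2).\tag{20}
$$

So $\Phi_n$ has exactly one root in $[-\epsilon,\epsilon]$, and

$$
u_1+\dots+u_n\le[1+O(\epsilon)]\,[\,|a|\rho+\xi\epsilon+O(\epsilon^2)]\le\epsilon ,
$$

which proves Eq. (19).

The accuracy of the closed form is controlled by

$$
\delta=\gamma\,\sup_x\frac{|\sin\beta_1|}x,\qquad\gamma\le\gamma_0 ,
$$

with $\gamma_0$ fixed. This parameter is small for any fixed pulses when $C$ is small. It is also small at any $C$ with $D>0$ when the first pulse is weak. Since $|a|\le2\delta$ and $|r|,|h|\le\delta$, Eq. (19) applies with $\xi=1/2$, $\rho=\epsilon/8\delta$ and $w=3(\gamma_0+1)$. We fix a small $\epsilon$ that depends only on $\gamma_0$, and take $\delta$ sufficiently small. The error in Eq. (17), divided by $D$, is then $O(\delta^2)$.

On $|z|=\rho$ we have $|\Theta|\le\epsilon$, so $(L-2Q\Theta)/D$ is close to 1. This selects the root $\Theta=2F/(L+\sqrt{L^2-4QF})$, which differs from Eq. (8) by $O(\delta^2)$ on that circle. Cauchy's estimate gives

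$$
\theta_n=\theta_n^0+O(\delta^2\rho^{-n}),\qquad\rho=\epsilon/8\delta .\tag{21}
$$

At each fixed $n$, Eq. (9) is therefore correct up to $O(\delta^{n+2})$, whatever the signs of its coefficients.

The estimate becomes uniform in $n$ if $q\ge0$ and $a,r,h\ge b\delta$ for a fixed $b>0$. This holds in both limits above when $0<\beta_1\le\pi/2$ and $0<\beta_2<\pi$ for all spins. The parameters $(a/\delta,r/\delta,h/\delta,q)$ then range over a compact set on which $(\lambda_+-|\lambda_-|)/\delta$ is positive. Take a disc slightly larger than $|z|\le1/\lambda_+$ that excludes $1/\lambda_-$, and choose $M$ to cover it. By Eq. (17) and Rouché's theorem, $L^2-4QF$ has exactly one zero in the part of the disc with $|z|\ge\rho$. This zero is simple and real, and lies at $1/\lambda$ with $\lambda=\lambda_+[1+O(\delta^2)]$.

No pole intervenes. Multiplying the denominator of Eq. (8) by the same expression with the opposite root gives $4az(q+hz)$. The zeros of this product have $z\le0$, where the denominator is positive. By compactness the denominator is bounded away from zero on the cut disc, and so is its perturbation. The root selected above therefore continues $\Theta$ to the disc cut along $z\ge1/\lambda$.

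Now rescale both branch points to $\zeta=1$. The difference $\Theta(\zeta/\lambda)-\Theta_0(\zeta/\lambda_+)$ is $O(\delta^2)$ on a fixed circle of radius greater than 1. Its jump across the cut is $O(\delta^2\sqrt{\zeta-1})$, because $Q/D$ is bounded away from zero there. Cauchy's integral along this contour gives $\theta_n\lambda^{-n}-\theta_n^0\lambda_+^{-n}=O(\delta^2n^{-3/2})$. The quantity $n^{3/2}\theta_n^0\lambda_+^{-n}$ is positive for every $n$, and by Darboux's theorem it converges to a positive limit, uniformly on the compact set. We conclude that

$$
\boxed{\;\theta_n=\theta_n^0\Big(\frac\lambda{\lambda_+}\Big)^n\big[1+O(\delta^2)\big],\qquad\lambda=\lambda_+\big[1+O(\delta^2)\big],\qquad\theta_n^0\sim\frac{\sqrt{1-\lambda_-/\lambda_+}}{4\sqrt\pi\,(q+h/\lambda_+)}\,\frac{\lambda_+^n}{n^{3/2}}\;}\tag{22}
$$

The error constants depend only on $b$ and $\gamma_0$. They are independent of $n$ and of the coupling distribution.

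In this regime the departure from Eq. (1) is large, however small $C$ is. If $s_1\ge0$ for all spins, the Cauchy–Schwarz inequality applied to Eq. (7) gives $r^2\le4ah$, and therefore $\lambda_+\ge2r$. Up to $O(\delta^2)$, the STE term $r\theta_{n-1}$ supplies at most half of a late echo. For uniform coupling $r^2=4ah$, so $\lambda_-=0$ and

$$
\lambda_+=\frac{2C\sin\beta_1\sin\beta_2\,(1+C\cos\beta_1)}{(1+C\cos\beta_1\cos\beta_2)^2}.\tag{23}
$$

If also $\beta_1=\pi/2$, then $q=0$, $\delta=C$, $r=C\sin\beta_2$, and the train is a Catalan sequence:

$$
\theta_n^0=2\tan\frac{\beta_2}2\;{\rm Cat}_n\Big(\frac r2\Big)^n,\qquad\frac{\theta_{n+1}^0}{\theta_n^0}=\frac{2n+1}{n+2}\,r .\tag{24}
$$

Successive ratios are $r$, $5r/4$, $7r/5$, and so on, rising to $2r$. The first three areas agree with the small-angle expansion of the equations in Ref. [10]. The echo silencing of Ref. [6] offers a direct test. Imposing $\theta_2=0$ in Eqs. (4) and (5) leaves $\theta_3=h\theta_1^2$ at leading order, which in the case (24) is one fifth of the unsilenced third echo.

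Equation (1) is recovered in a different limit, where $a\to0$ at fixed $|r|<1$ and bounded $\gamma$. Choose $1<\rho<1/|r|$ and $\epsilon=2|a|\rho/(1-\xi)$ in Eq. (19). Equation (20) then gives $\|(1-rz)\Theta-az\|_\rho=O(a^2)$, so

$$
\theta_n=a\,r^{n-1}+O(a^2\rho^{-n}),\qquad r=\frac{C\langle\sin\beta_1\sin\beta_2\rangle}{1+C\langle\cos\beta_1\cos\beta_2\rangle}.\tag{25}
$$

This determines the fitted factor of Eq. (1). The limit is reached at every $C$ with strong inhomogeneous pulses. Take $\beta_1=\beta_2=x\vartheta$, and let the coupling weight have a density with $\langle1/x\rangle$ finite. As $\vartheta\to\infty$, the Riemann–Lebesgue lemma gives $a,q,h\to0$ and $\langle s_1^2\rangle\to1/2$, so

$$
r\to\frac C{2+C}.
$$

This is consistent with the nearly geometric decay and the weak two-pulse contribution seen in the strongly inhomogeneous sample of Ref. [6]. The ratio is linear in $C$ only for small $C$. At finite drive it also depends on the intracavity flip angles, and hence on the resonator linewidth, so $\eta$ need not be a function of $C$ alone. The coupling distribution of that sample is not known, and we have not fitted its data. The relative error in Eq. (25) is small at fixed $n$ only, and for $a\ne0$ the tail remains subject to Eq. (16).

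In conclusion, the areas of an exponentially decaying SSE train obey an exact quadratic relation, and pathways involving two earlier echoes control its tail. For weak coupling or a weak first pulse this gives all echoes in closed form, with an $n^{-3/2}\lambda^n$ decay under the stated conditions on the flip angles. The results apply while the echoes remain separated and $n\tau\ll T_2$. We have proved exponential decay only under condition (19), and have not evaluated the error constants. Whether it holds for arbitrary pulses at large $C$ remains open. Measuring the first few ratios in Eq. (24) with a uniformly coupled sample would distinguish this law from the geometric one.

**References**

1. J. P. Gordon and K. D. Bowers, Phys. Rev. Lett. **1**, 368 (1958).
2. Phys. Rev. A **1**, 1472 (1970), doi:10.1103/PhysRevA.1.1472.
3. A. Vlassenbroek, J. Jeener, and P. Broekaert, J. Chem. Phys. **103**, 5886 (1995).
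4. S. Weichselbaumer *et al.*, Phys. Rev. Lett. **125**, 137701 (2020).
5. K. Debnath, G. Dold, J. J. L. Morton, and K. Mølmer, Phys. Rev. Lett. **125**, 137702 (2020).
6. S. E. de Graaf, A. Jayaraman, S. E. Kubatkin, A. V. Danilov, and V. Ranjan, Appl. Phys. Lett. **124**, 024001 (2024); arXiv:2309.11169.
7. S. L. McCall and E. L. Hahn, Phys. Rev. **183**, 457 (1969); E. L. Hahn, N. S. Shiren, and S. L. McCall, Phys. Lett. A **37**, 265 (1971).
8. S. A. Moiseev, M. Sabooni, and R. V. Urmancheev, arXiv:1904.10492.
9. T. Chanelière, arXiv:1309.4669.
10. S. A. Moiseev and R. V. Urmancheev, arXiv:2301.10294; for a Fabry–Perot cavity, Opt. Lett. **47**, 3812 (2022).
11. S. A. Moiseev *et al.*, arXiv:2210.10835.
12. M. Weigel, J. Magn. Reson. Imaging **41**, 266 (2015).
13. J. Pauly, P. Le Roux, D. Nishimura, and A. Macovski, IEEE Trans. Med. Imaging **10**, 53 (1991).
14. P. Flajolet and R. Sedgewick, *Analytic Combinatorics* (Cambridge University Press, 2009), Chap. VI.
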